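\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand\A{\mathrm{A}}
\newcommand\PSL{\mathrm{PSL}}
\newcommand\SL{\mathrm{SL}}
\newcommand\E{\mathbb{E}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cF{\mathcal{F}}
\newcommand\cN{\mathcal{N}}
\newcommand\cX{\mathcal{X}}
\newcommand\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Rogers' inequality and coset partitions in arbitrary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

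\begin{abstract}
Rogers' inequality says that a union of residue classes has density at least the density $\delta$ of the multiples of their moduli. Its extension to cosets in solvable groups is the main counting tool for the Herzog--Sch\"onheim Conjecture on coset partitions. We determine to what extent it holds in arbitrary groups. The inequality characterizes solvability, and it fails in general by an unbounded factor. Nevertheless, in every group the union has density at least $c_\eps\delta^{1+\eps}$ for each $\eps>0$. We deduce that if no index occurs more than $M$ times in a coset partition of a group, then the prime divisors of each index $n$ are $O_\eps(M^{10}n^\eps)$. In particular, the indices occurring in counterexamples to the Herzog--Sch\"onheim Conjecture form a set of density zero.
\end{abstract}

\maketitle

\section{Introduction}

All cosets in this paper are left cosets, and the \emph{index} of a coset is the index of the corresponding subgroup. For a finite set $\cN$ of positive integers, let $\delta(\cN)$ be the density of the integers divisible by some member of $\cN$. For a family $\cF$ of cosets in a finite group $G$, with set of indices $\cN$, write
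\[
\mu(\cF)=\frac1{|G|}\Big|\bigcup_{A\in\cF}A\Big|\quad\text{and}\quad\delta(\cF)=\delta(\cN).
\]
A theorem of Rogers (see~\cite[pp.~242--244]{HR1966}) states that if $G$ is cyclic, then
\begin{equation}\label{EqnRogers}
\mu(\cF)\geq\delta(\cF).
\end{equation}
Berger, Felzenbaum and Fraenkel~\cite{BFF1986} extended this to nilpotent groups. Sun~\cite[Theorem~3.1]{Sun2004} extended it to solvable groups, and to cosets of subnormal subgroups. Both extensions were made in order to study \emph{coset partitions}, that is, partitions of a group into finitely many cosets. The \emph{multiplicity} of such a partition is the largest number of parts with the same index. The central problem is the following conjecture from 1974~\cite{HS1974}.

\begin{conjecture}[Herzog--Sch\"onheim Conjecture]\label{ConjHS}
Every coset partition with at least two parts has multiplicity at least $2$.
\end{conjecture}

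Every coset partition is the preimage of a coset partition of a finite quotient~\cite{KZ1977}, so this is a problem about finite groups. It has been proved for simple groups by Garonzi and Margolis~\cite{GM2025}, for almost simple groups by Owens and Hart~\cite{OH2026}, and for solvable groups by Menon~\cite{Menon2026}. A related conjecture of Burshtein~\cite{Burshtein1976}, proved by Simpson~\cite{Simpson1986}, implies that the primes dividing the indices in a coset partition of $\mathbb{Z}$ of multiplicity $M$ are $O(M\log2M)$. Sun~\cite{Sun2004} obtained the same bound for cosets of subnormal subgroups. The arguments of both Sun and Menon rest on~\eqref{EqnRogers}, which leads to the following question.

\begin{question}\label{QueRogers}
Which finite groups satisfy~\eqref{EqnRogers}? Does it hold in all groups up to a constant factor, and if not, what takes its place?
\end{question}

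Our first two theorems answer Question~\ref{QueRogers}.

\begin{theorem}\label{ThmFail}
A finite group satisfies~\eqref{EqnRogers} for every family $\cF$ if and only if it is solvable. Moreover, there are families $\cF$ in finite groups, with $\delta=\delta(\cF)$ arbitrarily small, such that $\mu(\cF)=O\big(\delta(\log\log\delta^{-1})^{-1/9}\big)$.
\end{theorem}

\begin{theorem}\label{ThmUnion}
For each $\eps>0$ there is $c_\eps>0$ such that every family $\cF$ of cosets in a finite group satisfies
\[
\mu(\cF)\geq c_\eps\,\delta(\cF)^{1+\eps}.
\]
Moreover, there is an absolute constant $C$ such that if $\delta(\cF)=1-\gamma$ with $\gamma>0$, then $\mu(\cF)\geq1-C\gamma\log(2/\gamma)$.
\end{theorem}

\begin{remark}
The constants do not depend on the group, the number of cosets or the primes involved. By Theorem~\ref{ThmFail}, one cannot take $\eps=0$.
\end{remark}

The next result is an approximate form of Burshtein's conjecture that requires no hypothesis on the group or on the subgroups.

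\begin{theorem}\label{ThmPartition}
For each $a\geq2$ there is a constant $C_a$ with the following property. If $n_1,\ldots,n_k$ are the indices in a coset partition of a group, of multiplicity at most $M$, then for every $y\geq2$,
\[
\sum_{n_i\textup{ has a prime divisor}>y}\frac1{n_i}\leq C_a\Big(\frac{M^{10}}y\Big)^a.
\]
\end{theorem}

\begin{corollary}\label{CorDensity}
Let $n$ be an index in a coset partition of multiplicity at most $M$ of any group. Then every prime divisor of $n$ is $O_\eps(M^{10}n^\eps)$ for each $\eps>0$. For fixed $M$, the set of all such $n$ has density zero.
\end{corollary}

Thus there is a set of integers of density one such that Conjecture~\ref{ConjHS} holds for every partition having at least one index in this set. We stress that we prove neither Conjecture~\ref{ConjHS} nor a bound on the primes in terms of $M$ alone.

In Section~\ref{SecIdea} we reduce union bounds to simple groups and prove Theorem~\ref{ThmFail}. Theorems~\ref{ThmUnion} and~\ref{ThmPartition}, which depend on the Classification of Finite Simple Groups, are proved in Sections~\ref{SecUnion} and~\ref{SecPartition}, respectively. Section~\ref{SecRmk} discusses what remains open.

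\section{Illustration of the method}\label{SecIdea}

If $\cF$ consists of cosets of subgroups $H_i$ of $G$, then $|G|\delta(\cF)$ is the size of the union of the subgroups of orders $|H_i|$ in a cyclic group of order $|G|$. These subgroups have a common point. In a general group, three cosets may instead form a triangle.

\begin{example}\label{ExmpTriangle}
Let $g_1,g_2,g_3\in G$ be nonidentity elements with $g_1g_2g_3=1$ whose orders are pairwise coprime and have sum $s$. Let $\cF$ consist of $\langle g_1\rangle$, $g_1\langle g_2\rangle$ and $\langle g_3\rangle$. Any two of these cosets meet in exactly one point, and the three points of intersection $1$, $g_1$ and $g_1g_2$ are distinct. Hence
\[
|G|\mu(\cF)=s-3\quad\text{and}\quad|G|\delta(\cF)=s-2.
\]
For instance, elements of orders $2$, $3$ and $5$ in $\A_5$ give $\mu(\cF)=7/60$ and $\delta(\cF)=8/60$.
\qed
\end{example}

To control such losses, we follow Sun~\cite{Sun2004} in arguing along a composition series, but we add two devices. For small simple groups we enlarge the divisibility order until the indices form a chain. For large simple groups we attach weights to the cosets and allow the weights to decrease slightly.

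Fix a finite set $\pi$ of primes containing those dividing $|G|$, and put $\Pi=\prod_{q\in\pi}(1-1/q)^{-1}$. Let $z$ be a random $\pi$-number that takes the value $u$ with probability $1/(\Pi u)$. The exponents of the primes in $z$ are independent, and a $\pi$-number $n$ divides $z$ with probability $1/n$. By inclusion--exclusion, for a finite set $\cN$ of $\pi$-numbers, $\delta(\cN)$ is the probability that some member of $\cN$ divides $z$. In particular,
\begin{equation}\label{EqnSum}
\sum_{n\in\cN}\frac1n\leq\Pi\,\delta(\cN).
\end{equation}
All weights below are nonnegative, and $\max\varnothing=0$. We pass from unweighted to weighted inequalities by \emph{integrating over weights}: we apply the inequality to the members of weight greater than $s$, and integrate over $s>0$.

Let $\cC$ be a multiplicative monoid generated by $\pi$ and finitely many other rational numbers greater than $1$. For $X\subseteq\cC$, write $W(X)=\sum_{u\in X}1/u$. Then $W(\cC)\leq\prod_r(1-1/r)^{-1}$, where $r$ runs over the generators. We say that $\pi$-numbers $d_i$ form a \emph{$\cC$-chain} if $d_j/d_i\in\cC$ whenever $d_i\leq d_j$.

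\begin{lemma}\label{LemMerge}
Let $d_i$ and $m_i$ be finitely many $\pi$-numbers, and let $X=\bigcup_id_im_i\cC$.
\begin{enumerate}[{\rm(a)}]
\item\label{ItemChain} If the $d_i$ form a $\cC$-chain, then $W(X)\leq\sum_{u\in\cC}u^{-1}\max\{1/d_i\mid u\in m_i\cC\}$.
\item\label{ItemDiv} In general, $W(X)\leq\sum_{u\in\cC}u^{-1}\delta(\{d_i\mid u\in m_i\cC\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{ItemChain} For $u\in\bigcup_im_i\cC$, let $d(u)$ be the least $d_i$ with $u\in m_i\cC$. Given $v\in X$, choose $i$ with $v\in d_im_i\cC$ and $d_i$ minimal, and put $u=v/d_i$. If $u\in m_j\cC$ with $d_j<d_i$, then $v=d_ju(d_i/d_j)\in d_jm_j\cC$, contrary to the choice of $i$. Hence every $v\in X$ has the form $u\,d(u)$, which gives the bound.

\eqref{ItemDiv} Let $q\in\pi$, and let $e_i$ be the $q$-part of $d_i$. The $e_i$ form a $\cC$-chain, so~\eqref{ItemChain} gives
\[
W(X)\leq\E\,W\Big(\bigcup_{e_i\mid z}(d_i/e_i)m_i\cC\Big).
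\]
Repeating this for each prime in $\pi$ and using independence, we obtain $W(X)\leq\E\,W(\bigcup_{d_i\mid z}m_i\cC)$. This expectation equals the right-hand side of~\eqref{ItemDiv}.
\end{proof}

Let $\kappa$ be a function from the positive integers to $(0,1]$ with $\kappa(1)=1$. A $\pi$-group $T$ is \emph{$\kappa$-good} if, for all cosets $B_i$ in $T$ with indices $d_i$ and weights $w_i$,
\begin{equation}\label{EqnGood}
\frac1{|T|}\sum_{t\in T}\max_{t\in B_i}w_i\geq\E\max_{d_i\mid z}\kappa(d_i)w_i.
\end{equation}
Fix a composition series $1=G_0\vartriangleleft\cdots\vartriangleleft G_r=G$. The \emph{local index} of $H\leq G$ at level $\ell$ is $|G_\ell:(H\cap G_\ell)G_{\ell-1}|$. The product of the local indices is $|G:H|$.

\begin{proposition}\label{PropSeries}
Let $A_i$ be cosets of subgroups $H_i$ of $G$, with indices $n_i$ and weights $w_i$. Let $\Lambda$ be a set of levels such that $G_\ell/G_{\ell-1}$ is $\kappa$-good for $\ell\in\Lambda$, and the local indices of the $H_i$ form a $\cC$-chain at each other level. Let $\kappa_i$ be the product of the values of $\kappa$ at the local indices of $H_i$ at the levels in $\Lambda$. Then
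\[
\frac1{|G|}\sum_{g\in G}\max_{g\in A_i}w_i\geq\frac1{W(\cC)}\sum_{u\in\cC}\frac1u\max_{u\in n_i\cC}\kappa_iw_i.
\]
\end{proposition}

\begin{proof}
We use induction on $r$, the case $r=0$ being an equality. Put $N=G_{r-1}$ and $T=G/N$. Let $B_i$ be the image of $A_i$ in $T$, let $d_i$ be its index, and let $m_i=|N:H_i\cap N|$, so that $n_i=d_im_i$. Let $w_i'$ be the product of $w_i$ and those factors of $\kappa_i$ that come from levels less than $r$.

If $t=gN$ lies in $B_i$, then $g^{-1}(A_i\cap t)$ is a coset of $H_i\cap N$ in $N$. Applying the inductive hypothesis for each $t$, we see that the left-hand side multiplied by $W(\cC)$ is at least
\begin{equation}\label{EqnFibre}
\sum_{u\in\cC}\frac1u\cdot\frac1{|T|}\sum_{t\in T}\max\{w_i'\mid t\in B_i,\ u\in m_i\cC\}.
\end{equation}
Suppose that $r\notin\Lambda$, so that $w_i'=\kappa_iw_i$. The density of a union of some of the $B_i$ is at least the largest of the corresponding $1/d_i$. Hence Lemma~\ref{LemMerge}\eqref{ItemChain},  integrated over weights, gives the required bound.

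Suppose that $r\in\Lambda$. By~\eqref{EqnGood}, the sum~\eqref{EqnFibre} is at least
\[
\sum_{u\in\cC}\frac1u\,\E\max\{\kappa_iw_i\mid d_i\text{ divides }z,\ u\in m_i\cC\}.
\]
Now Lemma~\ref{LemMerge}\eqref{ItemDiv}, integrated over weights, completes the proof.
\end{proof}

Taking all $w_i=1$ and keeping only the terms where $u$ is a $\pi$-number, we find that the family $\cF$ of the cosets $A_i$ satisfies
\begin{equation}\label{EqnPenalty}
\mu(\cF)\geq\frac{\Pi}{W(\cC)}\,\E\max_{n_i\mid z}\kappa_i.
\end{equation}
If $\cC$ is generated by $\pi$ alone, then $W(\cC)=\Pi$.

Next we combine many triangles, using a standard pair of matrices with prescribed eigenvalues.

\begin{construction}\label{ConsProduct}
Let $p_1<p_2<\cdots$ be the odd primes. For $j\geq1$, let $f_j$ be the order of $2$ modulo $p_{3j-2}p_{3j-1}p_{3j}$, and let $S_j=\SL_2(2^{f_j})$. Choose field elements $\alpha,\beta,\omega$ of multiplicative orders $p_{3j-2},p_{3j-1},p_{3j}$, respectively. Put
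\[
g_1=\begin{pmatrix}\alpha&1\\0&\alpha^{-1}\end{pmatrix},\quad
g_2=\begin{pmatrix}\beta&0\\\lambda&\beta^{-1}\end{pmatrix},\quad g_3=(g_1g_2)^{-1},
\]
where $\lambda$ is chosen so that $g_1g_2$ has trace $\omega+\omega^{-1}$. These elements have orders $p_{3j-2},p_{3j-1},p_{3j}$, so Example~\ref{ExmpTriangle} gives three cosets in $S_j$. Let $\cF_k$ consist of the $3^k$ cosets in $S_1\times\cdots\times S_k$ obtained by choosing one of the three in each factor.
\qed
\end{construction}

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{ThmFail}}]
Solvable groups satisfy~\eqref{EqnRogers} by Sun's theorem, which is also the case $\Lambda=\varnothing$ of~\eqref{EqnPenalty}. By Thompson~\cite[Corollary~3]{Thompson1968}, every finite nonsolvable group has three nonidentity elements of pairwise coprime orders with product $1$. It therefore violates~\eqref{EqnRogers}, by Example~\ref{ExmpTriangle}.

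Now let $G=S_1\times\cdots\times S_k$, $P=p_{3k}$ and $s_j=p_{3j-2}+p_{3j-1}+p_{3j}$. The union of $\cF_k$ has $\prod_j(s_j-3)$ elements. The corresponding union in a cyclic group consists of the elements whose order is a product of at most one prime from each triple, and so it has $\prod_j(s_j-2)$ elements. By Mertens' theorem,
\[
\frac{\mu(\cF_k)}{\delta(\cF_k)}\leq\exp\Big(-\sum_{j\leq k}\frac1{3p_{3j}}\Big)=O\big((\log P)^{-1/9}\big).
\]
Finally, $|G|^{-1}\leq\delta(\cF_k)\leq2^{-k}$ and $\log|G|=O(P^4)$, so $\log\log\delta(\cF_k)^{-1}=O(\log P)$.
\end{proof}

\section{Unions of cosets in arbitrary groups}\label{SecUnion}

Let $\tau(n)$ be the number of divisors of $n$, and let $\tau^*(x)=\max_{n\leq x}\tau(n)$. Recall that $\tau^*(x)=x^{o(1)}$. We begin with a second moment bound.

\begin{lemma}\label{LemDyadic}
If all indices in a family $\cF$ lie in $[x,2x)$, then $\delta(\cF)\leq2\tau^*(2x)\mu(\cF)$.
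\end{lemma}

\begin{proof}
We may keep only one coset of each index. Let $f$ be the sum of their indicator functions. Its mean is $S=\sum_d1/d\geq\delta(\cF)$, where $d$ runs over the indices. By Lagrange's theorem, cosets of indices $d$ and $e$ meet in a set of density at most $\gcd(d,e)/(de)$. Since
\[
\sum_{x\leq e<2x}\frac{\gcd(d,e)}e\leq\frac1x\sum_{g\mid d}g\cdot\frac{2x}g=2\tau(d),
\]
the mean of $f^2$ is at most $2\tau^*(2x)S$. The Cauchy--Schwarz inequality gives $S^2\leq2\tau^*(2x)S\mu(\cF)$.
\end{proof}

We can afford this loss only for a sparse set of indices. Call a proper subgroup $H$ of a nonabelian simple group $T$ \emph{natural} if one of the following holds:
\begin{enumerate}[(i)]
\item $T=\A_n$ with $n\geq9$, and $H$ is a point stabilizer;
\item $T=\PSL_2(p)$ for a prime $p\geq13$, and $p$ divides $|H|$.
\end{enumerate}
Call all other proper subgroups \emph{exceptional}, and let $\cX$ be the set of their indices as $T$ varies. By Dickson's list~\cite[II.8.27]{Huppert1967}, a subgroup as in~(ii) lies in a unique Borel subgroup, which is solvable of index $p+1$. The subgroups of $\PSL_2(p)$ of order prime to $p$ have order at most $\max\{p+1,60\}$.

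Indices of subgroups of simple groups were counted by Heath-Brown, Praeger and Shalev~\cite{HPS2005}. We need the following estimate of the same kind.

\begin{lemma}\label{LemSparse}
There are $O(x^{3/4})$ pairs $(T,d)$ such that $T$ is a nonabelian simple group, up to isomorphism, with an exceptional subgroup of index $d\leq x$.
\end{lemma}

\begin{proof}
We may ignore finitely many groups. First let $T=\A_n$ with $n$ large. By~\cite[Theorem~5.2A]{DM1996}, a subgroup of index $d<\binom n{\lfloor n/3\rfloor}$ lies between the pointwise and setwise stabilizers of a set of size $k<n/3$. Then $d=\binom nke\geq3^k$ for some $e$ dividing $k!$, and $k\geq2$ if the subgroup is exceptional. A larger index $d$ is at least $3^{\lfloor n/3\rfloor}$ and has the form $\binom nke$ with $k=n$ and $e$ dividing $k!$. In both cases $n=O(x^{1/2})$ and $k=O(\log x)$. Moreover,
\[
\tau(k!)\leq\prod_{q\leq k}\Big(1+\frac k{q-1}\Big)=\exp(o(k)),
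\]
as one sees by separating the primes $q\leq k/\log k$ from the others. So alternating groups contribute at most $x^{1/2+o(1)}$ pairs.

Now let $T$ be of Lie type over the field of order $q$, with untwisted rank $\ell$. Then $|T|\leq q^{4\ell^2}$. Apart from finitely many groups, every proper subgroup has index at least $q^\ell$; see the minimal degrees in~\cite[Table~4]{GMPS2015}. Hence $q^\ell\leq x$ and $|T|\leq x^{4\ell}$.

If $\ell=1$ and $q$ is prime, then exceptional subgroups have index at least a constant times $q^2$. There are $O(x^{1/2})$ nonprime prime powers up to $x$. So only $O(x^{1/2})$ groups with $\ell\leq7$ occur, and each contributes at most $\tau(|T|)=x^{o(1)}$ pairs.

There are $O(x^{1/8}\log x)$ groups with $\ell\geq8$. The order of each has $k=O(\log^2x)$ prime divisors, so it has at most
\[
x^{3/5}\prod_{p\mid|T|}(1-p^{-3/5})^{-1}\leq x^{3/5}\exp\big(O(k^{2/5})\big)=x^{3/5+o(1)}
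\]
divisors up to $x$. Since $1/8+3/5<3/4$, the lemma follows.
\end{proof}

Let $m(T)$ be the least index of a proper subgroup of $T$.

\begin{lemma}\label{LemNatural}
If $m=m(T)$ is sufficiently large and $\cF$ is a family of cosets of natural subgroups of $T$, then $\mu(\cF)\geq(1-m^{-1/2})\delta(\cF)$.
\end{lemma}

\begin{proof}
For $T=\A_n$ there is only one index, and the claim is clear. Let $T=\PSL_2(p)$, so that $m=p+1$. Keeping one coset of each index, we may assume that $|\cF|\leq\tau(p-1)$.

Divide $\cF$ into classes according to the coset of a Borel subgroup that contains each member. Borel subgroups are solvable, and $\delta(m\cN)=\delta(\cN)/m$, so each class satisfies~\eqref{EqnRogers}. Hence the densities of the unions of the classes add up to at least $\delta(\cF)$.

Two members of different classes either are disjoint or are cosets of subgroups of different Borel subgroups. In the latter case the intersection of the two subgroups has order prime to $p$, so the cosets meet in a set of density at most $\delta(\cF)/p$. Therefore $\mu(\cF)\geq(1-\tau(p-1)^2/p)\delta(\cF)$, which suffices for large $p$.
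\end{proof}

Fix $0<\eps\leq1$ and put $\eta=\eps/32$. Define $\kappa(1)=1$, and for $d>1$ define
\[
\kappa(d)=\begin{cases}d^{-4\eta}&\text{if }d\in\cX,\\1-d^{-\eta}&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{LemGood}
There is an integer $y_0=y_0(\eps)$ such that every nonabelian simple group $T$ with $m(T)>y_0$ is $\kappa$-good.
\end{lemma}

\begin{proof}
Write $m=m(T)$. In~\eqref{EqnGood}, let $w_0$ be the largest weight of a coset of index $1$, or $0$ if there is none. Put $w_i^*=\max\{w_i-w_0,0\}$. Replacing each $w_i$ by $w_i^*$ lowers the left-hand side by exactly $w_0$. It lowers the right-hand side by at most $w_0$, since $\kappa(d_i)w_i\leq w_0+\kappa(d_i)w_i^*$. We may thus assume that all $d_i\geq m$. Let $L$ be the left-hand side of~\eqref{EqnGood}. We bound the right-hand side by the sum of the contributions of the natural and the exceptional subgroups.

A natural subgroup has index $d\leq m^2$, so $\kappa(d)\leq1-m^{-2\eta}$ for large $m$, whether or not $d\in\cX$. By Lemma~\ref{LemNatural}, integrated over weights, these subgroups contribute at most $L(1-m^{-2\eta})/(1-m^{-1/2})$.

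Group the exceptional subgroups according to the interval $[2^jm,2^{j+1}m)$ that contains their index. By Lemma~\ref{LemDyadic}, integrated over weights, they contribute at most
\[
L\sum_{j\geq0}(2^jm)^{-4\eta}\cdot2\tau^*(2^{j+1}m)\leq Lm^{-3\eta}
\]
for large $m$. As $2\eta<\min\{3\eta,1/2\}$, the two contributions add up to at most $L$ when $m$ is large enough.
\end{proof}

Put $K_d=\kappa(d)^{-1/\eps}$. Then $K_d=d^{1/8}$ for $d\in\cX$, and $K_d=1+O_\eps(d^{-\eta})$ otherwise. Enlarge $y_0$ so that $K_d\leq d/2$ for all $d>y_0$. For $y\geq y_0$, let $Z_y$ be the maximum of $K_{d_1}\cdots K_{d_s}$ over all lists, possibly empty, of integers $d_j>y$ whose product divides $z$.

\begin{lemma}\label{LemMoment}
For $y\geq y_0$, we have $\E Z_y=1+O_\eps(y^{-\eta})$.
\end{lemma}

\begin{proof}
Put $b_d(0)=1$ and $b_d(j)=K_d^j-K_d^{j-1}\geq0$ for $j\geq1$, so that $K_d^k=\sum_{j\leq k}b_d(j)$. Expanding the product that attains the maximum gives
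\[
Z_y\leq\sum\prod_{d>y}b_d(j_d),
\]
where the sum is over all sequences $(j_d)_{d>y}$ such that $\prod_dd^{j_d}$ divides $z$. This divisibility has probability at most $\prod_dd^{-j_d}$. Hence
\[
1\leq\E Z_y\leq\prod_{d>y}\Big(1+\frac{K_d-1}{d-K_d}\Big)\leq\exp\Big(2\sum_{d>y}\frac{K_d-1}d\Big).
\]
The terms with $d\in\cX$ have sum $O(y^{-1/8})$ by Lemma~\ref{LemSparse}, and the others have sum $O_\eps(y^{-\eta})$.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{ThmUnion}}]
We may assume that $\eps\leq1$. Let $\Lambda$ be the set of levels whose composition factor $T$ is nonabelian with $m(T)>y_0$. Every other composition factor has prime order or order dividing $y_0!$. Let $\cC$ be generated by $\pi$ and all ratios $e/d>1$ of divisors $d,e$ of $y_0!$. Then the local indices at each level outside $\Lambda$ form a $\cC$-chain. Moreover, $\Pi/W(\cC)\geq c$ for some $c>0$ depending only on $\eps$.

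Let $I$ be the indicator of the event that some index $n_i$ of $\cF$ divides $z$. If $n_i$ divides $z$, then $\kappa_i\geq Z_{y_0}^{-\eps}$, because each local index at a level in $\Lambda$ is $1$ or greater than $y_0$. By Lemma~\ref{LemGood},~\eqref{EqnPenalty} and H\"older's inequality,
\[
\mu(\cF)\geq c\,\E\big(IZ_{y_0}^{-\eps}\big)\geq c\,(\E I)^{1+\eps}(\E Z_{y_0})^{-\eps}.
\]
Since $\E I=\delta(\cF)$, the first assertion follows from Lemma~\ref{LemMoment}.

For the second assertion, take $\eps=1$ and $y=\max\{y_0,\gamma^{-32}\}$. Let $\cF'$ consist of the members of $\cF$ whose index has no prime divisor up to $y$. An integer divisible by no prime up to $y$ and by no index of $\cF'$ is divisible by no index of $\cF$. By independence and Mertens' theorem,
\[
1-\delta(\cF')\leq\gamma\prod_{q\leq y}(1-1/q)^{-1}=O(\gamma\log y).
\]
Every local index of a member of $\cF'$ is $1$ or greater than $y$, and it is $1$ at each factor of order dividing $y_0!$. We may therefore apply~\eqref{EqnPenalty} to $\cF'$ with $\cC$ generated by $\pi$ alone. Since $Z_y^{-1}\geq1-(Z_y-1)$, we obtain
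\[
\mu(\cF)\geq\mu(\cF')\geq\delta(\cF')-(\E Z_y-1)\geq1-O(\gamma\log y)-O(y^{-1/32}).
\]
The choice of $y$ gives the result.
\end{proof}

\section{Large primes in coset partitions}\label{SecPartition}

As in~\cite{Menon2026,Sun2004}, we split each index at a normal subgroup and apply a union bound in the quotient. Since our bound is not linear, it is not enough to consider the largest prime, and we treat all primes in an interval $(y,y^2]$ together.

For a prime $p\geq5$, let $p^+$ be the next prime, and let $\cD_p$ consist of the following integers:
\begin{enumerate}[(i)]
\item the integers $n$ with $p\leq n<p^+$, which include $p$ and $p+1$;
\item the powers $q^e$, where $q<p$ is a prime of multiplicative order $e$ modulo $p$;
\item the powers $q^{(p+1)/2}$, where $q\leq p$ is a prime;
\item the indices of the exceptional subgroups of those simple groups whose order has largest prime divisor $p$.
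\end{enumerate}
The next lemma extends a divisibility lemma of Menon~\cite{Menon2026} for solvable groups.

\begin{lemma}\label{LemLayer}
Let $L$ be a finite group generated by its $p$-elements, where $p\geq5$ is the largest prime divisor of $|L|$. Then the index of every proper subgroup $H$ of $L$ is divisible by a member of $\cD_p$.
\end{lemma}

\begin{proof}
Every nontrivial quotient of $L$ has order divisible by $p$. Choose a chief factor $X/Y$ of $L$ with $HX=L$ and $HY\neq L$. Replacing $L$ and $H$ by $L/Y$ and $HY/Y$, we may assume that $Y=1$. Then $|L:H|=|X:H\cap X|$.

Suppose that $X$ is abelian, of order a power of the prime $q$. Then $H\cap X$ is normal in $L$ and hence trivial. If $q=p$, then we are done. Otherwise $X$ is not central, as $L$ has no nontrivial quotient that is a $q$-group. So $p$ divides $|\mathrm{Aut}(X)|$, and $|X|$ is divisible by an integer of type~(ii).

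Suppose that $X=T^k$ with $T$ nonabelian simple and $k\geq2$. Both $L$ and $H$ permute the factors transitively, so $k\geq p$. If the projections of $H\cap X$ to the factors are proper, then they have a common index $d$, and $d^k$ divides $|L:H|$. Otherwise $H\cap X$ is a direct product of diagonal subgroups of a common length at least $2$, and $|L:H|=|T|^j$ with $j\geq k/2$. In both cases the index is divisible by an integer of type~(iii).

Finally, suppose that $X=T$ is nonabelian simple. Then $p$ divides $|\mathrm{Aut}(T)|$. If $p$ does not divide $|T|$, then $T$ is of Lie type over a field of order $q^f$ with $q$ prime and $p$ dividing $f$. A primitive prime divisor of $q^p-1$ then divides $|T|$ and exceeds $p$, a contradiction. So $p$ is the largest prime divisor of $|T|$. If $H\cap X$ is natural, then its index is divisible by an integer of type~(i), and otherwise its index is of type~(iv).
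\end{proof}

For $y\geq2$, let $N_y$ be the normal subgroup of the finite group $G$ generated by its Sylow $q$-subgroups for all $q>y$. No prime greater than $y$ divides $|G/N_y|$.

\begin{lemma}\label{LemDisjoint}
Let $\cF$ be a family of pairwise disjoint cosets, in $N_y$, of proper subgroups containing $N_{y^2}$. Then $\delta(\cF)=O(y^{-1/9})$.
\end{lemma}

\begin{proof}
We may assume that $y\geq5$. Consider the normal series of $N_y/N_{y^2}$ with factors $N_{p-1}/N_p$, for the primes $y<p\leq y^2$. If each factor is covered by at least one of two subgroups, then comparing orders shows that their product is the whole group, so any two of their cosets meet. Hence, for any two members of $\cF$, equal or not, some factor $N_{p-1}/N_p$ is covered by neither subgroup. By Lemma~\ref{LemLayer}, both indices are then divisible by members of the same set $\cD_p$. Put $\sigma_p=\sum_{d\in\cD_p}1/d$. Taking two independent copies of $z$, we conclude that
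\[
\delta(\cF)^2\leq\sum_{y<p\leq y^2}\sigma_p^2.
\]

Every member of $\cD_p$ is at least $p$. There are $O(p^{3/4})$ members of type~(i), by Ingham's bound on prime gaps~\cite{Ingham1937}. Those of types~(ii) and~(iii) are perfect powers, and those of type~(iv) lie in $\cX$. Lemma~\ref{LemSparse} thus gives $\sigma_p=O(p^{-1/4})$.

Next consider the sum of the $\sigma_p$ over $y<p\leq y^2$. The intervals in~(i) are disjoint and lie in $[1,2y^2]$, so they contribute $O(\log y)$. A perfect power $d$ has type~(ii) only for primes $p$ dividing $d-1$, so type~(ii) contributes $O(1)$. Type~(iii) contributes $O(\sum_p2^{-p/2})=O(1)$. Since $T$ determines $p$ in~(iv), that type contributes $O(1)$ by Lemma~\ref{LemSparse}. Therefore $\delta(\cF)^2=O(y^{-1/4}\log y)$.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{ThmPartition}}]
We may assume that the group $G$ is finite. Let $\nu(y)$ be the total density of the parts whose subgroup does not contain $N_y$. These include all parts whose index has a prime divisor greater than $y$, so it suffices to bound $\nu(y)$. Every other part is a union of cosets of $N_y$. Hence the parts counted by $\nu(y)$ meet a proportion exactly $\nu(y)$ of these cosets.

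Put $\theta=1-1/(10a)\geq19/20$ and $\Pi(y)=\prod_{q\leq y}(1-1/q)^{-1}=O(\log y)$. Call a part $gH$ \emph{active} if $H$ contains $N_{y^2}$ but not $N_y$. Write its index as $hn$, where $h=|G:HN_y|$ and $n=|N_y:H\cap N_y|$. The prime divisors of $h$ are at most $y$, and those of $n$ are at most $y^2$.

For each $n$, let $v_n$ be the density of the union of the images in $G/N_y$ of the active parts with this value of $n$. These images are cosets with indices $h$, and each $h$ occurs at most $M$ times. By~\eqref{EqnSum} and Theorem~\ref{ThmUnion} with $1+\eps=1/\theta$, the sum of $1/h$ over these parts is $O_a(M\Pi(y)v_n^\theta)$. Hence
\begin{equation}\label{EqnActive}
\nu(y)-\nu(y^2)=O_a\Big(M\Pi(y)\sum_n\frac{v_n^\theta}n\Big).
\end{equation}

For $t\in G/N_y$, let $\cN_t$ be the set of values of $n$ for the active parts that meet $t$. Their intersections with $t$ form a translate of a family as in Lemma~\ref{LemDisjoint}. By~\eqref{EqnSum}, it follows that $\sum_{n\in\cN_t}1/n=O(\Pi(y^2)y^{-1/9})$. The set $\cN_t$ is nonempty for a proportion at most $\nu(y)$ of the $t$, so averaging over $t$ gives
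\[
\sum_n\frac{v_n}n=O\big(\Pi(y^2)y^{-1/9}\nu(y)\big).
\]
By H\"older's inequality, $\sum_nv_n^\theta/n\leq\Pi(y^2)^{1-\theta}(\sum_nv_n/n)^\theta$. Since $\theta/9>1/10$, substituting into~\eqref{EqnActive} yields a constant $D$, depending only on $a$, such that
\[
\nu(y)\leq\nu(y^2)+DMy^{-1/10}\nu(y)^\theta\quad\text{for all }y\geq2.
\]
Consequently, for each $y\geq2$, either $\nu(y)\leq2\nu(y^2)$ or
\begin{equation}\label{EqnSmall}
\nu(y)\leq(2DM)^{10a}y^{-a}.
\end{equation}
As $\nu$ eventually vanishes, there is a least $j\geq0$ such that~\eqref{EqnSmall} holds with $y^{2^j}$ in place of $y$. Then
\[
\nu(y)\leq2^j(2DM)^{10a}y^{-2^ja}\leq(2DM)^{10a}y^{-a}.\qedhere
\]
\end{proof}

\begin{proof}[\rm\textbf{Proof of Corollary~\ref{CorDensity}}]
Let $p\geq3$ be a prime divisor of $n$. Theorem~\ref{ThmPartition} with $y=p-1$ gives $1/n\leq C_a(M^{10}/(p-1))^a$. Taking $a=\max\{2,1/\eps\}$ proves the first assertion. For fixed $M$ and $\eps$ and large $x$, it follows that no such $n\leq x$ has a prime divisor greater than $x^{2\eps}$. By Dickman's theorem~\cite[Chapter~III.5]{Tenenbaum2015}, the proportion of integers up to $x$ with this property has a limit, and the limit tends to $0$ with $\eps$.
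\end{proof}

\section{Concluding remarks}\label{SecRmk}

If the nonabelian composition factors of $G$ are restricted to a fixed finite set, then~\eqref{EqnRogers} holds up to a constant factor. Indeed, we may take $\Lambda=\varnothing$ in~\eqref{EqnPenalty} and put into $\cC$ all ratios greater than $1$ of divisors of the orders of these factors. Thus the use of infinitely many simple groups in Construction~\ref{ConsProduct} is unavoidable.

In a coset partition, the parts that involve the largest prime may have extremely small total density. This is why Theorem~\ref{ThmUnion} bounds their density but does not exclude them. The natural next step is a linear bound whose constant depends mildly on the primes.

\begin{problem}
Let $K(p)$ be the supremum of $\delta(\cF)/\mu(\cF)$ over nonempty families $\cF$ in finite groups whose order has no prime divisor greater than $p$. Is $K(p)=p^{o(1)}$?
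\end{problem}

Finally, Theorem~\ref{ThmPartition} leaves open the exact analogue of Burshtein's conjecture.

\begin{problem}
Are the prime divisors of the indices in a coset partition of an arbitrary group bounded in terms of the multiplicity alone?
\end{problem}

\end{document}
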